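# Transductive conformal inference under covariate shift: exact laws and optimal envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $n$ calibration points and $m$ test points are exchangeable, the $m$ conformal $p$-values follow a Pólya urn. This law underlies the simultaneous bounds on the false coverage proportion (FCP) and the false discovery proportion (FDP). We consider an arbitrary covariate shift, with likelihood ratio known up to a constant, and scores that may be trained on all the covariates. We show that stratifying and thinning the calibration sample produces an exact product of Pólya urns. We deduce a DKW inequality that needs no moment condition and is optimal, up to universal constants, for every shift and all sample sizes. We then determine how narrow a distribution-free band for the FCP process can be: a band of asymptotic half-width $b$ exists if and only if an explicit Gaussian process stays in $[-b,b]$ with the required probability. A single procedure, valid in finite samples, attains this limit for every shift with finite $\chi^2$ divergence, with no smoothness assumption. In particular, envelopes based on the universal Pólya law are suboptimal even without shift, by a factor that can be arbitrarily large.

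## 1 Introduction

Conformal inference turns the scores of a black-box algorithm into statements that hold for every data distribution. When decisions are made on a whole test sample, the quantity of interest is the realized proportion of errors. Gazin, Blanchard and Roquain (2024) showed that under exchangeability this proportion, as a function of the level, has a universal law. Their result allows *adaptive* scores, which use the pooled covariates in a permutation-invariant way. It gives bounds that remain valid when the level is chosen after seeing the data.

### 1.1 Motivating tasks

- **(PI) Prediction intervals.** Labeled points come from a source population, and prediction sets are needed for $m$ points from a target population. We want to bound the FCP simultaneously over all score thresholds.
- **(ND) Novelty detection and selection.** Some of the $m$ test points are to be flagged, and the null test points are shifted relative to the calibration sample. We want to bound the FDP simultaneously over all thresholds.

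Two questions arise. First, the motivation of Gazin et al. (2024) is transfer learning, but their calibration and test points must have the same distribution. Is there an exact theory when they do not? Second, the universal law is the same however informative the test covariates are about the errors. Are the resulting envelopes the best possible?

### 1.2 Contributions and overview of the paper

Section 2 answers the first question. Theorem 2.1 gives an exact joint law under any known covariate shift. Theorem 2.2 is the corresponding DKW inequality, and Proposition 2.3 shows that its width has the optimal order for each likelihood ratio.

Section 3 answers the second question and contains our main result.

- We construct bands for the FCP that are valid for all $n$, $m$ and all distributions (Theorem 3.1).
- Their width is asymptotically that of a Gaussian process $G$ from which all the variability explained by the covariates has been removed (Theorem 3.2).
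- After a vanishing modification of the prediction sets, the FCP process has an exactly known finite-sample law and the same limit $G$ (Theorem 3.3).
- No distribution-free method improves on $G$, even one designed for the true distribution (Theorem 3.4).

Section 4 treats the FDP and misspecified weights. Proofs are in the appendices.

### 1.3 Relation to previous work

Song, Jin and Candès (2026) obtain sharp envelopes by simulation from the universal law, and leave covariate shift as future work. Weighted conformal prediction is due to Tibshirani et al. (2019). Gazin (2024) proves limit theorems for its FCP, and Pournaderi (2026b) studies its process limits and efficiency. Concentration bounds for its training-conditional coverage are given by Pournaderi and Xiang (2024) and Pournaderi (2026a), and minimax limits by Isaev et al. (2026). Park et al. (2022) and Lee et al. (2024) restore exchangeability by global rejection sampling, which needs bounded weights and discards a fixed fraction of the data. Qiu et al. (2023) use efficient estimators and obtain asymptotic guarantees.

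The form of the efficient variance is classical (Hahn, 1998; see Jin and Rothenhäusler, 2024, for transductive targets). What is new here is to attain it with finite-sample validity, simultaneously in the threshold, for adaptive scores. Romano and Wolf (2000) reconciled finite-sample validity with efficiency for a bounded mean.

We combine several known ideas. These are Mondrian $p$-values (Vovk et al., 2005), their class-wise joint law (Gazin et al., 2025), subclassification (Rosenbaum and Rubin, 1984), group weighting (Bhattacharyya and Barber, 2024), and maximization over a confidence set (Berger and Boos, 1994). The rate in Proposition 2.3 parallels the off-policy evaluation rate of Ma et al. (2022).

## 2 Main results

### 2.1 Setting

Let $Z_i=(X_i,Y_i)$ with $X_i\in\mathbb R^d$. The training sample is treated as fixed. We assume throughout:

> **(Shift)** The calibration points $Z_1,\dots,Z_n\sim P$ and the test points $Z_{n+1},\dots,Z_{n+m}\sim Q$ are independent, and $\frac{dQ}{dP}(x,y)=\rho(x)=w(x)/\kappa$. The function $w$ is known, and the constant $\kappa$ need not be.
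>
> **(PermInv)** The scores are $S_i=g(Z_i;X_1,\dots,X_{n+m})\in[0,1]$, where $g$ is invariant under permutations of $X_1,\dots,X_{n+m}$.

The test labels are unobserved. Each point carries an independent uniform variable, used to break ties in ranks. The prediction sets $\mathcal C_j(s)=\{y:g(X_{n+j},y;\cdot)\le s\}$ have false coverage proportion
$$\mathrm{FCP}(s)=\frac1m\sum_{j=1}^m\mathbf 1\{S_{n+j}>s\},\qquad s\in[0,1].$$
A bound that holds for all $s$ applies to any data-driven threshold. It therefore also applies to weighted conformal sets, through the smallest of their thresholds.

We call a bound *distribution-free* if it holds with probability at least $1-\delta$ for every conditional law of $Y$ given $X$. In our lower bounds, the competing method may know the laws of the covariates. We write $\tau=nm/(n+m)$ and $\nu=n\wedge m$.

**Stratified thinning.** Choose a countable partition $(A_k)$ of $\mathbb R^d$ into *strata*, and numbers $W_k>0$ with $w\le W_k$ on $A_k$. In the finite-sample statements, these may depend on the unordered pooled covariates unless we say that they are fixed. Independently, *keep* each calibration point of $A_k$ with probability $w(X_i)/W_k$. Kept points and test points are called *active*.

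Let $n_k$ and $m_k$ be the numbers of kept and test points in $A_k$. Put $N_k=n_k+m_k$ and $q_k=m_k/m$. Strata with $m_k=0$ are ignored. For a test point in $A_k$, define
$$p_j=\frac{1+\#\{\text{kept points of }A_k\text{ ranked above }S_{n+j}\}}{n_k+1}.\tag{1}$$

### 2.2 Key properties

Let $P_{n,m}$ be the law of $m$ draws from a Pólya urn that starts with one ball of each color $l/(n+1)$, $1\le l\le n+1$. It is the law of the conformal $p$-values of exchangeable scores without ties (Gazin et al., 2024, Propositions 2.2 and 2.3).

Let $\mathcal G$ be generated by the unordered sample, the discarded points, and the stratum and status (kept, discarded or test) of each index.

**Theorem 2.1.** *Given $\mathcal G$, the active points of each stratum are assigned to its active indices uniformly at random, independently across strata. In particular, the $p$-values (1) have conditional law $\bigotimes_kP_{n_k,m_k}$. For fixed strata, this remains true if $w$ is correct only up to a different constant in each stratum.*

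**Proof sketch.** Within a stratum, a point has weight proportional to $w$ both as a test point and as a kept point. See Appendix A.1.

Suppose $n_k\ge1$. Rank the active points of $A_k$ by decreasing score and set, for $0\le r\le N_k$,
$$\Lambda_k(r)=\frac{\#\{\text{test points among the first }r\}}{m_k}-\frac{\#\{\text{kept points among the first }r\}}{n_k}.$$
Given $\mathcal G$, these paths are independent, and the law of $\Lambda_k$ depends only on $(n_k,m_k)$.

Let $r_k(s)$ be the number of active points of $A_k$ with score above $s$. It is $\mathcal G$-measurable but unobserved. Let $f_k(s)$ be the observed fraction of kept points of $A_k$ with score above $s$. The corresponding fraction of test points is $f_k(s)+\Lambda_k(r_k(s))$, and
$$\frac{r_k(s)}{N_k}-f_k(s)=\frac{m_k}{N_k}\Lambda_k(r_k(s)).\tag{2}$$

### 2.3 Consequences

For $J\subset\{k:n_k\ge1\}$, put
$$D_J(s)=\sum_{k\in J}q_k\Lambda_k(r_k(s)),\qquad V_J=\sum_{k\in J}q_k^2v_k,\qquad v_k=\Big(\frac1{n_k}+\frac1{m_k}\Big)\Big(1+\frac1{n_k\vee m_k}\Big).$$

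**Theorem 2.2.** *For every $\mathcal G$-measurable $J$, every $x\ge0$ and either sign,*
$$\mathbb P\Big(\sup_s\pm D_J(s)>(2+x)\sqrt{V_J}\ \Big|\ \mathcal G\Big)\le e^{-2x^2}.$$
*The same bound holds for $\max_r\pm\Lambda_k(r)$, with $v_k$ in place of $V_J$. Consequently, with probability at least $1-\delta$,*
$$\forall s,\quad\mathrm{FCP}(s)\le\sum_{k\in J}q_kf_k(s)+\lambda_J,\qquad\lambda_J=\sum_{k\notin J}q_k+\Big(2+\sqrt{\tfrac12\log\tfrac1\delta}\Big)\sqrt{V_J}.\tag{3}$$

The number of strata does not appear in this bound. Since $\lambda_J$ depends only on the counts, we may choose $J$ to minimize it. The first term in (3) has expectation at most $\mathbb E\,\mathrm{FCP}(s)$, so $\lambda_J$ is the price of the guarantee. To evaluate it, let $L=\log(1/\delta)$ and
$$\omega=\sup\{E_Qf(X):0\le f\le1,\ E_Pf(X)^2\le L/n\},\qquad R=\omega+\big(1\wedge\sqrt{L/m}\big).$$

**Proposition 2.3.** *There are universal constants $C,\delta_0>0$ such that the following holds for all $\rho$, $n$, $m$ and $\delta\le\delta_0$.*

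*(i) With the strata $\{w=0\}$ and $A_k=\{2^{k-1}<w\le2^k\}$, $W_k=2^k$, $k\in\mathbb Z$, we have $\mathbb E\min_J\lambda_J\le CR$.*

*(ii) Suppose that the score is fixed and $P(S>s\mid X)=1/2$. Every distribution-free upper bound $U$ on $\mathrm{FCP}(s)$ satisfies $\mathbb P(U\ge1/2+R/C)\ge1/2$.*

For every shift, $R\to0$ as $\nu\to\infty$, and $\omega\le(LE_P\rho^2/n)^{1/2}$.

## 3 Application to prediction intervals

### 3.1 Controlling the error rates

The estimator at the center of our band is $\widehat F(s)=\sum_{k:n_k\ge1}q_kf_k(s)$. Its error depends on the unknown positions $r_k(s)$. We localize them by (2), and then simulate the urns.

A *shape* is a pair $b=(b_-,b_+)$ of functions from $[0,1]$ to $(0,\infty]$ that are bounded away from $0$. Put
$$\|h\|_b=\sup_s\max\{h(s)/b_+(s),\,-h(s)/b_-(s)\}.$$
Infinite values remove constraints, so one-sided and pointwise bounds are included.

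Call a stratum *large* if $n_k\wedge m_k\ge\nu^{3/4}$, *empty* if $n_k=0$, and *small* otherwise. Let $\mathcal L$ and $\mathcal S$ be the sets of large and small strata, and let $q_\varnothing=\sum_{k:n_k=0}q_k$. Note that $|\mathcal L|\le\nu^{1/4}$. The critical value is computed in three steps.

1. Put $\eta=\delta/(2\nu)$. For $k\in\mathcal L$, let
$$e_k=\Big(2+\sqrt{\tfrac12\log\tfrac{2\nu}\eta}\Big)\sqrt{v_k},\qquad I_k(s)=\{0\le r\le N_k:|r/N_k-f_k(s)|\le e_k\}.$$
2. Draw independent paths $\Lambda_k^*$ with the laws of the $\Lambda_k$, $k\in\mathcal L$, and an independent standard exponential variable $E$. Put $\xi=q_\varnothing+\big(2+\sqrt{(E+\log2)/2}\big)\sqrt{V_{\mathcal S}}$.
3. Let $\hat c$ be the $(1-\delta+\eta)$-quantile, given the data, of
$$T^*=\sup_s\max\Big\{\frac{\xi+\sum_{\mathcal L}q_k\max_{I_k(s)}\Lambda_k^*}{b_+(s)},\ \frac{\xi-\sum_{\mathcal L}q_k\min_{I_k(s)}\Lambda_k^*}{b_-(s)}\Big\}.$$

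The sets $I_k(s)$ change only at calibration scores, so simulating $T^*$ amounts to computing sliding-window extrema.

**Theorem 3.1.** *For all $n$, $m$, $\delta$, all strata and every shape $b$,*
$$\mathbb P\big(\forall s:\ \widehat F(s)-\hat c\,b_-(s)\le\mathrm{FCP}(s)\le\widehat F(s)+\hat c\,b_+(s)\big)\ge1-\delta.$$

### 3.2 Asymptotic width

Now fix $P$, $Q$ and $w$. Let $n,m\to\infty$ with $m/(n+m)\to\gamma\in[0,1]$, and assume:

> **(Conv)** We have $E_P\rho^2<\infty$. There is a fixed score $S^*=g^*(X,Y)$, with no atom in $(0,1]$ under $Q$, such that for each $s$,
> $$\mathbb P\big(\mathbf 1\{S_{n+1}>s\}\ne\mathbf 1\{g^*(Z_{n+1})>s\}\big)\to0.$$

No rate of convergence or complexity condition is imposed on the adaptive score. Put $\pi_s(x)=P(S^*>s\mid X=x)$. Let $G$ be the centered Gaussian process with covariance
$$\Sigma(s,t)=E_Q\big[(1-\gamma+\gamma\rho)(\pi_{s\vee t}-\pi_s\pi_t)\big],\tag{4}$$
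and let $c_\delta(b)$ be the $(1-\delta)$-quantile of $\|G\|_b$.

We use strata that do not depend on $P$. Take integers $\ell\to\infty$ with $\ell=o(\log\nu)$. The strata are:

- the set $\{w=0\}$;
- the *shells* $\{2^{j-1}<w\le2^j\}$, $j>\ell$;
- the *cells* $\{(i-1)2^{-\ell}<w\le i2^{-\ell}\}\cap B$, $1\le i\le4^\ell$, where $B$ is either a dyadic cube of side $2^{-\ell}$ in $[-\ell,\ell)^d$ or the complement of $[-\ell,\ell)^d$.

For shells and cells, $W_k$ is the right endpoint of the range of $w$.

**Theorem 3.2.** *Under (Conv), with these strata, $\sqrt\tau(\mathrm{FCP}-\widehat F)$ converges in law to $G$ in $\ell^\infty[0,1]$, and $\sqrt\tau\,\hat c\to c_\delta(b)$ in probability. If $c_\delta(b)>0$, the coverage of the band tends to $1-\delta$.*

**Proof sketch.** The thinning is asymptotically negligible in each cell, and the cells resolve $\pi_s$ by martingale convergence. The paths barely move within the windows $I_k(s)$. Theorem 2.2 controls the remaining strata. See Appendix B.2.

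The localization can be avoided by modifying the prediction sets slightly. In each large stratum, set aside the first $\lfloor\sqrt{n_k}\rfloor$ kept points, and let $t_k(s)$ be the fraction of them with score above $s$. In the other strata, let $t_k\equiv0$. Compute (1) from the $n_k'$ remaining kept points, as a function $p_j(y)$ of the candidate label. For $X_{n+j}\in A_k$, define
$$\widetilde{\mathcal C}_j(s)=\{y:p_j(y)>t_k(s)\},$$
and let $\widetilde{\mathrm{FCP}}(s)$ be the FCP of these sets.

**Theorem 3.3.** *For all $n,m$, given $\mathcal G$ and the points set aside, $\widetilde{\mathrm{FCP}}$ has exactly the law of*
$$s\mapsto\frac1m\sum_k\#\{\text{draws from urn }k\text{ that are at most }t_k(s)\}\quad\text{under }\bigotimes\nolimits_kP_{n_k',m_k}.$$
*Under the assumptions of Theorem 3.2, the conditional law of $\sqrt\tau(\widetilde{\mathrm{FCP}}-\sum_kq_kt_k)$ converges in probability to that of $G$. For each $s$, the fraction of test labels covered by exactly one of $\widetilde{\mathcal C}_j(s)$ and $\mathcal C_j(s)$ tends to $0$ in probability.*

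This law involves only observed quantities. It can therefore be simulated to calibrate envelopes of any shape, with no localization slack.

### 3.3 Optimality

Let $\Phi$ be the standard normal distribution function and $z_\delta=\Phi^{-1}(1-\delta)$. In the next theorem, a competing method must be distribution-free, but its width is evaluated only at the given $P$.

**Theorem 3.4.** *Assume (Conv).*

*(i) Let $b:[0,1]\to(0,\infty)$ be bounded away from $0$. There exists a sequence of distribution-free simultaneous bands $[\underline B,\overline B]$ for $\mathrm{FCP}$ with*
$$\sqrt\tau\,\big(\overline B(s)-\underline B(s)\big)\le2b(s)+o_P(1)\quad\text{for each }s$$
*if and only if*
$$\mathbb P\big(\forall s:\ |G(s)|\le b(s)\big)\ge1-\delta.$$
*When this condition holds, the band of Theorem 3.1 with shape $(b,b)$ and the strata of Section 3.2 is such a sequence.*

*(ii) Fix $s$ with $\sigma^2=\Sigma(s,s)>0$. Consider any data-dependent prediction sets $\widehat{\mathcal C}_j$ such that, under $P$,*
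$$\frac1m\sum_j\mathbb P\big(\mathbf 1\{Y_{n+j}\notin\widehat{\mathcal C}_j\}\ne\mathbf 1\{g^*(Z_{n+j})>s\}\big)\to0.$$
*Every distribution-free upper bound $U$ on their FCP satisfies, for all $u\ge0$ and $\varepsilon>0$,*
$$\liminf\,\mathbb P\big(\sqrt\tau\,(U-\mathrm{FCP}(\widehat{\mathcal C}))>u\sigma-\varepsilon\big)\ge\Phi(z_\delta-u).$$

For $\delta<1/2$, our one-sided pointwise bound has limiting gap $\mathcal N(z_\delta\sigma,\sigma^2)$. It thus attains (ii) for all $u\ge0$ at once.

**Remark 3.5.** For a fixed score, put $F_s=Q(S^*>s)$. Linearizing the usual weighted estimator of the FCP gives the limiting covariance
$$\Sigma(s,t)+E_Q\big[(1-\gamma+\gamma\rho)(\pi_s-F_s)(\pi_t-F_t)\big].$$
For $\rho\equiv1$, this is the Brownian bridge covariance that governs the universal Pólya law. The second term vanishes identically only if $S^*$ is independent of $X$. The loss is unbounded. Indeed, take $\rho\equiv1$ and $S^*=(1-\varepsilon)X+\varepsilon Y$, with $X$ and $Y$ independent uniforms. As $\varepsilon\to0$, $\Sigma(\frac12,\frac12)\to0$, while the bridge variance remains $1/4$.

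## 4 Application to novelty detection and selection

Let $t_k(s)$ be any levels computed from the counts and the unordered pooled covariates. Let
$$\mathcal R(s)=\{j:\ p_j\le t_k(s),\text{ where }X_{n+j}\in A_k\}.$$
Let $B$ be computed from the same quantities, such that $|\mathcal R(s)|\le mB(s)$ for all $s$ with probability at least $1-\delta$ under $\bigotimes_kP_{n_k,m_k}$.

**Corollary 4.1.**

*(i) Suppose there are no labels. Suppose the inliers of the test sample satisfy (Shift), and the novelties are independent of the inliers and of the calibration sample. With probability at least $1-\delta$, for all $s$, the fraction of inliers in $\mathcal R(s)$ is at most $mB(s)/(|\mathcal R(s)|\vee1)$.*

*(ii) In task (PI), suppose the strata are fixed and $w$ is misspecified: $\rho=\theta w$, with $\theta_k\le\theta(x)\le\Gamma\theta_k$ on $A_k$ for unknown $\theta_k>0$. Let $\beta$ be the $(1-\delta')$-quantile of $\mathrm{Bin}(m,1-1/\Gamma)/m$. With probability at least $1-\delta-\delta'$, the FCP $|\mathcal R(s)|/m$ is at most $B(s)+\beta$ for all $s$.*

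**Proof.** (i) Condition on the novelties and apply Theorem 2.1 to the other points. The inlier $p$-values of stratum $k$ are distributed as the first draws of an urn. Completing this urn to $m_k$ draws can only increase the count.

(ii) Mark each test point of $A_k$ as regular with probability $\theta_k/\theta(X)\ge1/\Gamma$. Given the marks and the other test points, the regular points are i.i.d., with $P$-density proportional to $\theta_kw$ on $A_k$. Treat them as the inliers in (i), using the last assertion of Theorem 2.1, and count all other test points as errors. ∎

In conformal selection (Jin and Candès, 2023), one selects $\{j:h(X_{n+j})>s\}$ for a predictor $h$ with values in $[0,1]$. A selection is false if $Y_{n+j}\le c(X_{n+j})$. For the score $S=h(X)\mathbf 1\{Y\le c(X)\}$, the number of false selections is exactly $m\,\mathrm{FCP}(s)$. The number of selections is observed, so Theorems 3.1, 3.2 and 3.4 give valid and asymptotically optimal FDP bands under covariate shift.

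## 5 Conclusion

Under a known covariate shift, a product of Pólya urns takes the place of the universal law. Its strata both correct the shift and remove the variability explained by the covariates. The resulting envelopes are valid in finite samples and reach the first-order limit for distribution-free methods.

The sharp optimality is asymptotic, and the slack of the band in Theorem 3.1 may vanish slowly. Second-order rates and the practical choice of strata in high dimension are not addressed here.

## A Proofs for Section 2

### A.1 Proof of Theorem 2.1

With their tie-breaking variables, the points are almost surely distinct. Their joint density with respect to the exchangeable law $P^{\otimes(n+m)}$ is $\prod_j\rho(X_{n+j})$.

Condition on the unordered sample. This fixes the strata, the $W_k$ and the score of each point. Write $w_a$ and $k(a)$ for the weight and stratum of point $a$. An assignment of points to indices, together with an outcome of the thinning, has probability proportional to
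$$\prod_{a\text{ test}}w_a\prod_{a\text{ kept}}\frac{w_a}{W_{k(a)}}\prod_{a\text{ discarded}}\Big(1-\frac{w_a}{W_{k(a)}}\Big)=\prod_{a\text{ active}}w_a\ \prod_kW_k^{-n_k}\prod_{a\text{ discarded}}\Big(1-\frac{w_a}{W_{k(a)}}\Big).$$
The right side is $\mathcal G$-measurable, so all assignments compatible with $\mathcal G$ are equally likely. These assignments form a product, over the strata, of sets of bijections. The ranks within strata are thus independent uniform permutations, which gives the law of (1).

Multiplying the true density by $\theta_k$ on $A_k$ adds the factor $\prod_k\theta_k^{m_k}$, which is also $\mathcal G$-measurable. ∎

### A.2 Proof of Theorem 2.2

We work conditionally on $\mathcal G$. Put $\Psi=\sup_sD_J(s)$; the other sign is identical. Write $\nu_k=n_k\wedge m_k$.

*Expectation.* In stratum $k$, draw $\nu_k$ test points and $\nu_k$ kept points without replacement, and pair them in the order drawn. Give each pair $i$ of this stratum the weight $c_i=q_k/\nu_k$. Then $D_J(s)$ is the expectation, over these draws, of
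$$\sum_ic_i\big(\mathbf 1\{\text{test score of pair }i>s\}-\mathbf 1\{\text{kept score of pair }i>s\}\big).$$
By Theorem 2.1, given the unordered pairs, the test member of each pair is determined by an independent fair coin. Let $S_i',S_i''$ be the two scores of pair $i$ in a fixed order, and let $\epsilon_i$ be independent signs. By Jensen's inequality,
$$\mathbb E\Psi\le\mathbb E\sup_s\sum_ic_i\epsilon_i\mathbf 1\{S_i'>s\}+\mathbb E\sup_s\sum_ic_i(-\epsilon_i)\mathbf 1\{S_i''>s\}.$$
Each supremum is at most the maximum of a symmetric random walk. By Lévy's inequality, its expectation is at most $\mathbb E|\sum_ic_i\epsilon_i|\le(\sum_ic_i^2)^{1/2}$. Since $\sum_ic_i^2=\sum_Jq_k^2/\nu_k\le V_J$, we obtain $\mathbb E\Psi\le2\sqrt{V_J}$.

*Concentration.* We use a martingale in the manner of Serfling (1974). Stratum by stratum, reveal the $\nu_k$ members of the smaller group in random order. Put $M=n_k\vee m_k$. Exchanging a test point and a kept point of stratum $k$ changes $\Psi$ by at most $d_k=q_k(1/n_k+1/m_k)$.

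Consider two possible values of the $i$-th revealed point, and couple the continuations by transposing these two points. The final groups coincide with probability $(\nu_k-i)/(N_k-i)$, and otherwise differ by one exchange. The $i$-th increment of the Doob martingale therefore has conditional range at most $d_kM/(N_k-i)$. Moreover,
$$d_k^2\sum_{i=1}^{\nu_k}\frac{M^2}{(N_k-i)^2}\le d_k^2M(M+1)\sum_{j=M}^{N_k-1}\frac1{j(j+1)}=d_k^2\frac{(M+1)\nu_k}{N_k}=q_k^2v_k.$$
The Azuma–Hoeffding inequality gives $\mathbb P(\Psi>\mathbb E\Psi+x\sqrt{V_J})\le e^{-2x^2}$.

The claim for $\Lambda_k$ is the case of one stratum with distinct positive scores. For (3), count all test points outside $J$ as errors. ∎

### A.3 Proof of Proposition 2.3

For fixed strata, put $Q_k=Q(A_k)$ and $\rho_k=W_k/\kappa$. The counts $m_k\sim\mathrm{Bin}(m,Q_k)$ and $n_k\sim\mathrm{Bin}(n,Q_k/\rho_k)$ are independent. We have $\mathbb Eq_k^2\le Q_k^2+Q_k/m$, and
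$$\mathbb E\big[\mathbf 1\{n_k\ge1\}/n_k\big]\le1\wedge\mathbb E\frac2{n_k+1}\le1\wedge\frac{2\rho_k}{nQ_k}.$$
Together with $\mathbb P(n_k=0)\le e^{-nQ_k/\rho_k}$, this yields
$$\mathbb E\big[q_k^2v_k\mathbf 1\{n_k,m_k\ge1\}\big]\le4Q_k\Big(\frac1m+\frac{\rho_k}n\Big),\qquad\mathbb E\big[q_k\mathbf 1\{n_k=0\}\big]\le Q_k\wedge\frac{\rho_k}n.\tag{5}$$

(i) Take $\delta_0\le1/e$, so that $L\ge1$. The choice $J=\emptyset$ gives $\lambda_J=1$. If $P(\rho>0)\le L/n$, then $\omega=1$ and we are done.

Otherwise, choose $c>0$ such that $f=1\wedge(\rho/c)$ satisfies $E_Pf^2=L/n$. Then $\omega\ge E_Qf=E_P[\rho f]\ge cL/n$. Hence
$$Q(\rho>c)\le\omega,\qquad c\le\omega n/L,\qquad E_Q[\rho\wedge c]\le c\,\omega\le\omega^2n/L.$$
Let $J=\{k:\rho_k\le2c,\ n_k\ge1\}$. On $A_k$ we have $\rho_k\le2\rho$, and $\sum_{\rho_k\le2c}\rho_k\le4c$. By (5),
$$\mathbb E\sum_{k\notin J}q_k\le\omega+\frac{4c}n\le5\omega,\qquad\mathbb EV_J\le\frac4m+\frac{8\omega^2}L.$$
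This proves (i).

(ii) Suppose first that $\omega\le12\sqrt{L/m}$, so that $R\le13(1\wedge\sqrt{L/m})$. Here $m\,\mathrm{FCP}(s)\sim\mathrm{Bin}(m,1/2)$ is independent of the observations. Montgomery-Smith (1990) gives a universal $K$ such that, for all $t>0$,
$$\mathbb P\Big(\sum_{i\le m}\epsilon_i>K^{-1}(m\wedge t\sqrt m)\Big)\ge K^{-1}e^{-Kt^2}.$$
Take $t^2=L/(2K)$. For $\delta_0$ small and $C$ large, we get $\mathbb P(\mathrm{FCP}(s)\ge1/2+R/C)\ge2\delta$. Independence and validity then force $\mathbb P(U<1/2+R/C)\le1/2$.

Now suppose that $\omega>12\sqrt{L/m}$, so that $R\le2\omega$. Take $f$ as in the definition of $\omega$, with $a=E_Qf\ge\omega/2$. Define $\mathbb P'$ by multiplying the conditional law of $Y$ by $1+f/2$ on $\{S>s\}$ and by $1-f/2$ elsewhere.

Under $\mathbb P'$, $m\,\mathrm{FCP}(s)\sim\mathrm{Bin}(m,1/2+a/4)$. Hoeffding's inequality gives $\mathbb P'(\mathrm{FCP}(s)<1/2+a/8)\le e^{-ma^2/32}\le\delta$. By validity, $\mathbb P'(U<1/2+a/8)\le2\delta$.

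The likelihood ratio $d\mathbb P/d\mathbb P'$ of the observations has second moment $(E_P[1/(1-f^2/4)])^n\le e^{L/3}$ under $\mathbb P'$. By Cauchy–Schwarz, $\mathbb P(U<1/2+a/8)\le\sqrt2\,\delta^{1/3}$, which is at most $1/2$ for small $\delta_0$. ∎

## B Proofs for Section 3

### B.1 Proof of Theorem 3.1

Write $\mathrm{FCP}-\widehat F=D_{\mathcal L}+D_{\mathcal S}+D_\varnothing$, where $0\le D_\varnothing\le q_\varnothing$. Given $\mathcal G$, the variable $q_\varnothing+\|D_{\mathcal S}\|_\infty$ is independent of $D_{\mathcal L}$. By Theorem 2.2, it is stochastically smaller than $\xi$.

Define $T^\circ$ as $T^*$ with each $I_k(s)$ replaced by $\{r_k(s)\}$. Its $(1-\delta+\eta)$-quantile $c^\circ$, given all the data, is $\mathcal G$-measurable. Given $\mathcal G$, the variable $\|\mathrm{FCP}-\widehat F\|_b$ is stochastically smaller than $T^\circ$. It therefore exceeds $c^\circ$ with probability at most $\delta-\eta$.

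By Theorem 2.2, (2) and a union bound, the event
$$\Omega=\{r_k(s)\in I_k(s)\text{ for all }s\text{ and all }k\in\mathcal L\}$$
has probability at least $1-\eta$. On $\Omega$ we have $T^*\ge T^\circ$, hence $\hat c\ge c^\circ$. ∎

### B.2 Proof of Theorem 3.2

Limits of random quantities, including conditional laws, are in probability. For $k\in\mathcal L$, put
$$u_k(s)=r_k(s)/N_k,\qquad a_k=\tau q_k^2(1/n_k+1/m_k).$$
Note that $\tau/n\to\gamma$ and $\tau/m\to1-\gamma$.

**Step 1: the counts.** There are $\nu^{o(1)}$ cells. On a cell, $\rho_k\le\nu^{o(1)}$ and $0\le\rho_k-\rho\le2^{-\ell}/\kappa$. On a shell, $\rho_k\le2\rho$.

Call a cell *heavy* if $Q_k\ge\nu^{-1/8}$. Let $A^\circ$ be the union of all the other strata. Then $Q(A^\circ)\le\nu^{-1/8+o(1)}+Q(w>2^\ell)\to0$.

On heavy cells, $m_k$ and $n_k$ have means at least $\nu^{7/8-o(1)}$. By Chebyshev's inequality and a union bound, both are $1+o_P(1)$ times their means, uniformly over heavy cells. So all heavy cells are large with probability tending to one, and uniformly over them
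$$a_k/Q_k=(1+o_P(1))\big(\tau/m+\rho_k\tau/n\big).\tag{6}$$
By (5), the contribution of the other nonempty strata to $\tau\sum_kq_k^2v_k$ has expectation $O(E_Q[(1+\rho)\mathbf 1_{A^\circ}])$. This tends to $0$ because $E_Q\rho=E_P\rho^2<\infty$.

Again by (5), for any $\varepsilon>0$,
$$\mathbb Eq_\varnothing\le\frac{\nu^{o(1)}}n+\frac{2\varepsilon}{\sqrt n}+Q(\rho>\varepsilon\sqrt n/2).$$
The three terms account for the cells, the shells with $\rho_k\le\varepsilon\sqrt n$, and the remaining shells. The last term is $o(n^{-1/2})$ because $E_Q\rho<\infty$. We conclude that
$$\tau V_{\mathcal S}\to0,\qquad\sqrt\tau\,q_\varnothing\to0,\qquad\tau V_{\mathcal L}=O_P(1).\tag{7}$$

**Step 2: the covariance.** Fix $s$. Let $\hat\pi_k$ and $\hat\pi_k^*$ be the fractions of test points of $A_k$ with $S>s$ and with $S^*>s$. We use three facts.

- Given $\mathcal G$, $\hat\pi_k$ has mean $u_k(s)$ and variance at most $1/m_k$.
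- By (Conv), $\sum_kq_k|\hat\pi_k-\hat\pi_k^*|\to0$.
- Given $m_k$, $\hat\pi_k^*$ has mean $Q(S^*>s\mid A_k)$ and variance at most $1/m_k$.

It follows that $\sum_{\text{heavy}}Q_k|u_k(s)-Q(S^*>s\mid A_k)|\to0$. The partitions are nested in $\ell$ and generate the Borel sets of $\{w>0\}$. By martingale convergence, the step function equal to $u_k(s)$ on each heavy cell tends to $\pi_s$ in $L^1(Q)$.

By (6), the step function $a_k/Q_k$, set to zero on $A^\circ$, tends to $1-\gamma+\gamma\rho$ in $L^1(Q)$. The other large strata have negligible total $a_k$ by Step 1. Hence, for every continuous $\psi$ on $[0,1]^2$ and all $s,t$,
$$\sum_{\mathcal L}a_k\,\psi\big(u_k(s),u_k(t)\big)\to E_Q\big[(1-\gamma+\gamma\rho)\,\psi(\pi_s,\pi_t)\big].\tag{8}$$

**Step 3: removing the windows.** For $k\in\mathcal L$, draw independent uniform samples of sizes $m_k$ and $n_k$. Let $\alpha_k$ be the first empirical distribution function minus the second. Let $U_{k,(r)}$ be the pooled order statistics, with $U_{k,(0)}=0$. We may take $\Lambda_k^*(r)=\alpha_k(U_{k,(r)})$.

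Put $\zeta=\nu^{-3/8}\log\nu$. We claim that with probability tending to one, uniformly in the counts, the following holds for all $k\in\mathcal L$:
$$\max_r|U_{k,(r)}-r/N_k|\le\zeta,\qquad\sup_{|t-t'|\le3\zeta}|\alpha_k(t)-\alpha_k(t')|\le\nu^{-1/6}\sqrt{v_k}.\tag{9}$$

The first bound follows from the classical DKW inequality, since $N_k\zeta^2\ge\log^2\nu$.

For the second, put $x=\nu^{-1/6}(n_k\wedge m_k)^{-1/2}/4$, so that $\nu^{-2/3}/4\le x\le\zeta$ for large $\nu$. Consider an interval of length at most $4\zeta$ with endpoints in the grid of mesh $1/\nu$. By Bernstein's inequality, its empirical mass in either sample deviates from its length by more than $x$ with probability at most $2\exp(-c\,\nu^{1/24}/\log\nu)$, for a universal $c>0$. Take a union bound over intervals and strata. By monotonicity, passing to arbitrary endpoints costs at most $2/\nu\le x$ per sample. This proves (9).

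Define
$$A(s)=\sum_{\mathcal L}q_k\,\alpha_k(u_k(s)).$$
For large $\nu$ we have $e_k\le\zeta$. So on $\Omega$ and (9), every $r\in I_k(s)$ satisfies $|U_{k,(r)}-u_k(s)|\le3\zeta$. Therefore the three sums
$$\sum_{\mathcal L}q_k\max_{I_k(s)}\Lambda_k^*,\qquad\sum_{\mathcal L}q_k\min_{I_k(s)}\Lambda_k^*,\qquad\sum_{\mathcal L}q_k\Lambda_k^*(r_k(s))$$
differ from $A(s)$, uniformly in $s$, by at most
$$\nu^{-1/6}\sum_{\mathcal L}q_k\sqrt{v_k}\le\nu^{-1/6}\sqrt{|\mathcal L|\,V_{\mathcal L}}\le\nu^{-1/24}\sqrt{V_{\mathcal L}}=o_P(\tau^{-1/2}).\tag{10}$$

**Step 4: the Gaussian limit.** Given $\mathcal G$,
$$\sqrt\tau A(s)=\sum_ic_i\big(\mathbf 1\{U_i\le u_{k(i)}(s)\}-u_{k(i)}(s)\big),$$
where the $U_i$ are independent uniforms. In stratum $k$, the coefficients $c_i$ equal $\sqrt\tau q_k/m_k$ or $-\sqrt\tau q_k/n_k$, and their squares sum to $a_k$. Also $\max_ic_i^2\le\nu^{-3/4}\sum_ka_k\to0$. By (8) and Lindeberg's theorem, the finite-dimensional laws converge to those of $G$.

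For tightness, fix $s<t$ and put $\Delta=\sum_{\mathcal L}a_k(u_k(s)-u_k(t))$. The intervals $(u_k(s'),u_k(s)]$ increase with $s'$. Symmetrization, followed by the Lévy and Khintchine inequalities, gives
$$\mathbb E\Big[\sup_{s\le s'\le t}\big|\sqrt\tau(A(s')-A(s))\big|^4\ \Big|\ \mathcal G\Big]\le C\,\mathbb E\Big[\Big(\sum_ic_i^2\mathbf 1\{u_{k(i)}(t)<U_i\le u_{k(i)}(s)\}\Big)^2\ \Big|\ \mathcal G\Big].$$
The right side is at most $C(\Delta^2+\Delta\max_ic_i^2)$.

By (8), $\Delta\to H(s)-H(t)$, where $H(s)=E_Q[(1-\gamma+\gamma\rho)\pi_s]$ is continuous by (Conv). Summing over the intervals of a regular grid gives a limit of at most $CH(0)$ times the largest increment of $H$. This vanishes as the mesh tends to $0$. So the conditional law of $\sqrt\tau A$ converges to that of $G$, and $G$ has continuous paths.

**Step 5: conclusion.** Given $\mathcal G$, $D_{\mathcal L}$ has the law of the third sum in Step 3. Together with (7), (10) and Theorem 2.2, this gives the convergence of $\sqrt\tau(\mathrm{FCP}-\widehat F)$.

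The map $\|\cdot\|_b$ is Lipschitz for the supremum norm. So by (7) and (10), the conditional law of $\sqrt\tau\,T^*$ converges to that of $\|G\|_b$.

By log-concavity of Gaussian measures, $c\mapsto\mathbb P(\|G\|_b\le c)$ is log-concave on $(0,\infty)$. It is positive there and tends to $1$. It is therefore continuous, and strictly increasing as long as it is below $1$. Since $\eta\to0$, we get $\sqrt\tau\,\hat c\to c_\delta(b)$, and the statement on coverage follows. ∎

### B.3 Proof of Theorem 3.3

The restriction of a uniform bijection, given its values at specified indices, is uniform. So Theorem 2.1 still applies after conditioning on the points set aside. This gives the exact law.

For the limit, use the representation of Step 3 with $n_k'$ in place of $n_k$. We have $n_k'/n_k\to1$ uniformly over $\mathcal L$. Let $U'_{k,(l)}$ be the order statistics of the calibration uniforms, with $U'_{k,(0)}=0$ and $U'_{k,(n_k'+1)}=1$. For $l=\lfloor(n_k'+1)t\rfloor$, the fraction of $p$-values of stratum $k$ that are at most $t$ equals
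$$\alpha_k(U'_{k,(l)})+(l\wedge n_k')/n_k'.\tag{11}$$
The last term is within $1/n_k'$ of $t$, and by Cauchy–Schwarz $\sum_{\mathcal L}q_k/n_k'=O(\nu^{-1/4}\sqrt{V_{\mathcal L}})$. By DKW, $|U'_{k,(l)}-t|\le\zeta$ for all $k$ and $t$ with probability tending to one.

The strata outside $\mathcal L$ produce no errors. As in (10), we thus obtain, uniformly in $s$,
$$\widetilde{\mathrm{FCP}}(s)-\sum_kq_kt_k(s)=\sum_{\mathcal L}q_k\,\alpha_k(t_k(s))+o_P(\tau^{-1/2}).$$
Given $\mathcal G$, $t_k(s)$ has mean $u_k(s)$ and variance at most $1/\lfloor\sqrt{n_k}\rfloor$. Hence (8) holds with $t_k$ in place of $u_k$, and Step 4 applies.

Finally, within a stratum, each of the two rules errs on a set of highest-ranked test points. These two sets are nested. By (11) and Step 2, their proportions are both $u_k(s)+o_P(1)$, in $q_k$-weighted mean over $\mathcal L$. The other strata contain a vanishing fraction of the test points. ∎

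### B.4 Proof of Theorem 3.4

The "if" part of (i) follows from Theorems 3.1 and 3.2, because the condition gives $c_\delta((b,b))\le1$.

For the lower bounds, fix finitely many thresholds $s_1,\dots,s_p$, with $p=1$ in (ii). Let $\varphi$ be the vector with coordinates $\mathbf 1\{S^*>s_i\}-\pi_{s_i}(X)$. The covariance of $(G(s_i))_i$ is $\Sigma_{\rm cal}+\Sigma_{\rm test}$, where
$$\Sigma_{\rm cal}=\gamma E_P[\rho^2\varphi\varphi^\top],\qquad\Sigma_{\rm test}=(1-\gamma)E_Q[\varphi\varphi^\top].$$
Let $O$ denote the observations, including any randomization. Let $F\in\mathbb R^p$ be the vector of FCPs, and let $M=\mathbb E[F\mid O]$, computed under $P$.

Let $\mathcal H$ be the space of bounded functions $h$ with $E_P[h\mid X]=0$, equipped with the $L^2(P)$ norm. Let $\mathbb P_h$ correspond to the conditional law $(1+h/\sqrt n)P(dy\mid x)$. On $O$, its log-likelihood ratio is
$$n^{-1/2}\sum_{i\le n}h(Z_i)-\|h\|^2/2+o_P(1).$$
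These experiments are therefore locally asymptotically normal and contiguous.

Given $O$, the test errors are independent. On all but a vanishing expected fraction of the test points, they agree with the errors of $S^*$. This holds by (Conv) in case (i) and by assumption in case (ii), and it persists under $\mathbb P_h$ by contiguity and boundedness of $h$. By the law of large numbers, the conditional mean and covariance of $\sqrt\tau(F-M)$ under $\mathbb P_h$ tend to
$$\mu(h)=\sqrt\gamma\,E_P[h\rho\varphi]\qquad\text{and}\qquad\Sigma_{\rm test}.$$
The summands are bounded by $\sqrt\tau/m\to0$, so the conditional law is asymptotically normal. In any coverage statement, we may thus replace $\sqrt\tau(F-M)$ by $\mu(h)+N$, where $N\sim\mathcal N(0,\Sigma_{\rm test})$ is independent of $O$. The cost is an $\varepsilon$-enlargement of the bounds and an $o(1)$ term in probability.

**Proof of (i).** Let $T=\sqrt\tau\big((\overline B+\underline B)/2-M\big)$ at the chosen thresholds, and let $K=\prod_i[-b(s_i)-\varepsilon,\,b(s_i)+\varepsilon]$. Define the loss $\mathsf L(x)=\mathbb P(x-N\notin K)$. Its sublevel sets are closed and symmetric, and they are convex by log-concavity.

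The bound on the width holds under each $\mathbb P_h$ by contiguity. Validity therefore gives
$$\limsup\,\mathbb E_h\,\mathsf L(T-\mu(h))\le\delta\qquad\text{for every }h\in\mathcal H.$$
The linear map $\mu$ is represented by $\sqrt\gamma\rho\varphi$, whose coordinates lie in the closure of $\mathcal H$. For such a map and such a loss, the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) states that
$$\sup_{I\subset\mathcal H\text{ finite}}\liminf\,\max_{h\in I}\mathbb E_h\,\mathsf L(T-\mu(h))\ge\mathbb E\,\mathsf L\big(\mathcal N(0,\Sigma_{\rm cal})\big).$$
The right side equals $\mathbb P((G(s_i))_i\notin K)$, which is thus at most $\delta$.

Let $\varepsilon\to0$. Since $C[0,1]$ is separable, the intersection of the closed sets $\{f:|f(s)|\le b(s)\}$ equals a countable subintersection. Letting the finite set of thresholds increase proves (i).

**Proof of (ii).** Here $\Sigma_{\rm cal}$ and $\Sigma_{\rm test}$ are scalars with sum $\sigma^2$. Put $T=\sqrt\tau(U-M)$ and $t=u/\sigma$. Validity gives
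$$\liminf\,\mathbb P_h\big(T-N\ge\mu(h)-\varepsilon\big)\ge1-\delta.$$

Compare two laws for $(O,N)$. The first is $\mathbb P\otimes\mathcal N(0,\Sigma_{\rm test})$, and the second is $\mathbb P_h\otimes\mathcal N(-t\Sigma_{\rm test},\Sigma_{\rm test})$. The event
$$\mathcal E=\{T-N\ge\mu(h)+t\Sigma_{\rm test}-\varepsilon\}$$
has probability at least $1-\delta-o(1)$ under the second law.

The log-likelihood ratio of the two laws is asymptotically $\mathcal N(-a^2/2,a^2)$ under the first, with $a^2=\|h\|^2+t^2\Sigma_{\rm test}$. By the Neyman–Pearson lemma, $\mathcal E$ has probability at least $\Phi(z_\delta-a)-o(1)$ under the first law.

Take $h=t\sqrt\gamma\,(\rho\wedge k)\varphi$ and let $k\to\infty$. Then $a\to u$ and $\mu(h)+t\Sigma_{\rm test}\to u\sigma$. Finally, replace $N$ by $\sqrt\tau(F-M)$ under $\mathbb P$. Since $\varepsilon$ is arbitrary, (ii) follows. ∎
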